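\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\Waz}{Wa\.zewski}

\begin{document}

\begin{center}
{\bf\Large A Stopping Time Proof of the Linking Theorem\\[1ex]
for Local Semiflows}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The linking theorem of Li, Shi and Song produces a compact invariant set in a \Waz\ pair of a local semiflow. Its proof passes through a one-point expansion of the phase space, quotient flows, and a converse Lyapunov theorem for attractors on topological spaces. We give a short, self-contained proof that uses none of these. Each orbit is stopped when the elapsed time equals the running minimum of a Urysohn function. The linking hypothesis, applied to the resulting map, yields orbit segments of every length in a fixed bounded set. The proof covers the most general form of the theorem and does not require the phase space to be complete.

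\medskip\noindent{\bf MSC:} 37B25, 37B30, 58E05.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about a dynamical system is whether a given region of the phase space contains a compact invariant set. \Waz's retract method \cite{Waz} approaches it by comparing the region with the set through which orbits leave. The Conley index \cite{Con}, carried over to infinite-dimensional semiflows by Rybakowski \cite{Ryb}, turns this comparison into a homotopy invariant. Li, Shi and Song \cite{LSS} found a criterion that needs no index computation. It is modelled on the linking theorems of critical point theory \cite{Rab}, but the system need not have a variational structure, and its solutions may blow up. The purpose of this paper is to give an elementary proof of their criterion.

Let $G$ be a local semiflow on a metric space $X$. Let $(N,E)$ be a \Waz\ pair, that is, a pair of closed sets such that $E$ is an exit set of $N$. Write
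$$H=\ol{N\sm E},\qquad W=N\cup E.$$
All terms are defined in Sections 2 and 3 and have the same meaning as in \cite{LSS}. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{LSS}}]\label{t:link}
Let $G$ be asymptotically compact and stable at infinity in $H$. Let $L\subset N\sm E$ be bounded and closed, and let $Q\subset W$ and $S\subset Q\cap E$. Suppose that $L$ links $Q$ with respect to
\begin{equation}\label{e:Gamma}
\Gamma=\{h\in C(Q,W):\ h|_S=\mathrm{id}_S\},
\end{equation}
that is, $h(Q)\cap L\ne\emptyset$ for all $h\in\Gamma$. Then there is a nonempty compact invariant set in $H$.
\end{theorem}

We prove it in the more general form of \cite[Theorem 4.4]{LSS}, in which $S$ may also contain points far from $L$; see Theorem \ref{t:gen}. The mountain pass theorem is a short consequence.

\begin{theorem}[{\cite[Theorem 1.2]{LSS}}]\label{t:mp}
Let $G$ be asymptotically compact and stable at infinity in $H$, and let $\cA\subset H\sm E$ be an attractor. If a connected set $Q\subset N$ meets both $\cA$ and $E$, then there is a nonempty compact invariant set in $H\sm\cA$.
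\end{theorem}

It is natural to try to prove Theorem \ref{t:link} by pushing $Q$ along the semiflow until it reaches $E$. The obstacle is that the time needed for this may be discontinuous, and an orbit may blow up before it gets there. In \cite{LSS} a point at infinity is added to $X$ and collapsed together with $E$. Assuming that there is no compact invariant set, the authors show that the induced flow on the quotient is continuous and that the collapsed point is an attractor. The theory of attractors on topological spaces (see \cite{LXW}) then supplies a Lyapunov function. Its sublevel sets have continuous entrance times, and a further quotient flow gives a contradiction. The later work on \Waz\ pairs in \cite{WDL,WL} also rests on quotient flows, and we know of no other proof of the theorem.

Our observation is that orbits need not be followed as far as $E$. Fix $T>0$, and let $Z_T$ be the set of points that reach $L$ within time $T$ without leaving $N$. Take a continuous function $\varphi:X\to[0,T]$ that equals $T$ on $Z_T$ and vanishes on $E$ and far away. Stop the orbit of $x$ at the time $\tau(x)$ determined by
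\begin{equation}\label{e:tau}
\tau(x)=\min_{0\le s\le\tau(x)}\varphi(G(s)x).
\end{equation}
This time is continuous, because the difference of the two sides is strictly increasing in the time variable. By linking, some orbit is stopped on $L$. Up to that moment it has run in $Z_T$, so \eqref{e:tau} says that it has run for time exactly $T$. Letting $T\to\infty$ gives the invariant set.

The ingredients have well-known antecedents. Cutting off a deformation by a Urysohn function is standard in critical point theory \cite{Rab}. Taking an extremum along an orbit is Conley's device for constructing Lyapunov functions \cite{Con}, and such functions are used to obtain index pairs with continuous exit time by Salamon \cite{Sal} and Razvan \cite{Raz}. Equation \eqref{e:tau} is a finite-time substitute for that construction, and needs no information on limit sets. The set of points that reach a given closed set within $N$ also appears in \cite[Lemma 4.9]{WL}. The two lemmas of Section 2 are standard, compare \cite[Chapter I, Theorem 4.5]{Ryb}. We prove them as well, so that nothing beyond elementary metric topology is assumed.

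\section{Preliminaries}

This section fixes the terminology and records two facts on orbit segments. Throughout, $(X,d)$ is a metric space, not necessarily complete.

\subsection{Basic dynamical concepts}

A \emph{local semiflow} on $X$ is a continuous map $(t,x)\mapsto G(t)x\in X$, defined on an open subset of $\R^+\times X$ of the form
$$\cD_G=\{(t,x):\ 0\le t<T_x\},\qquad 0<T_x\le\infty,$$
such that $G(0)x=x$, and $G(t)G(s)x$ is defined and equal to $G(t+s)x$ whenever $t+s<T_x$.

The \emph{orbit} of $x$ is $G([0,T_x))x$. For $0\le t<T_x$ we call $G([0,t])x$, with its parametrization, the \emph{segment} of length $t$ that starts at $x$ and ends at $G(t)x$. Whenever we write $G([0,t])x$, it is understood that $t<T_x$. For $x\in A\subset X$ put
$$t_A(x)=\sup\{t:\ G([0,t])x\subset A\}.$$

A set $M$ is \emph{invariant} if $G(t)M=M$ for all $t\ge0$. Of an \emph{attractor} $\cA$ we use only that it is a nonempty compact invariant set with a neighborhood $V$ that it attracts: for each $\varepsilon>0$ there is $T>0$ such that $d(G(t)x,\cA)<\varepsilon$ for all $x\in V$ and $t\ge T$.

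\begin{definition}
$G$ \emph{does not explode} in $B\subset X$ if $T_x=\infty$ for every $x$ whose orbit lies in $B$. The set $B$ is \emph{strongly admissible} if, in addition, $G(t_n)x_n$ has a convergent subsequence whenever $G([0,t_n])x_n\subset B$ and $t_n\to\infty$.
\end{definition}

\begin{definition}
$G$ is \emph{asymptotically compact} in $A\subset X$ if all bounded subsets of $A$ are strongly admissible. It is \emph{stable at infinity} in $A$ if to each bounded set $B_0$ there corresponds a bounded set $B_1$ such that
$$x\in A,\quad 0\le t<t_A(x),\quad G(t)x\in B_0\qquad\Longrightarrow\qquad x\in B_1.$$
\end{definition}

\subsection{Limits of segments}

\begin{lemma}\label{l:limit}
Let $B$ be a closed set in which $G$ does not explode. If $G([0,t_n])x_n\subset B$, $x_n\to x$ and $t_n\to t<\infty$, then $t<T_x$, $G([0,t])x\subset B$, and $G(t_n)x_n\to G(t)x$.
\end{lemma}

\begin{proof}
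For $s<\min(t,T_x)$ we have $G(s)x=\lim G(s)x_n\in B$. If $T_x\le t$, the whole orbit of $x$ would lie in $B$ with $T_x<\infty$, which is excluded. So $t<T_x$, and the rest follows from the continuity of $G$.
\end{proof}

\begin{lemma}\label{l:long}
If a closed strongly admissible set $B$ contains segments of every length, then it contains a nonempty compact invariant set.
\end{lemma}

\begin{proof}
Let $M_r$ be the set of midpoints $G(r)x$ of the segments $G([0,2r])x\subset B$. These sets are nonempty and decrease as $r$ grows. Put $M=\bigcap_{r\ge0}\ol{M_r}\subset B$. Suppose $y_n\in\ol{M_{r_n}}$ with $r_n\to\infty$. Approximating $y_n$ to within $1/n$ by a point of $M_{r_n}$, we see from admissibility that a subsequence of $y_n$ converges, and its limit lies in $M$. Hence $M$ is nonempty and compact.

Let $y\in M$ and $t\ge0$. Write $y=\lim G(n)x_n$ with $G([0,2n])x_n\subset B$, and note that $G(n\pm t)x_n\in M_{n-t}$ for $n\ge t$. By Lemma \ref{l:limit}, $G(t)y$ is defined and equals $\lim G(n+t)x_n\in M$. Also, a subsequence of $G(n-t)x_n$ converges to some $z\in M$, and $G(t)z=y$ by the same lemma. Thus $G(t)M=M$.
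\end{proof}

\section{\Waz\ Pairs and Stopping Times}

\subsection{\Waz\ pairs}

\begin{definition}
A pair $(N,E)$ of closed subsets of $X$ is a \emph{\Waz\ pair} if $E$ is an \emph{exit set} of $N$, which means the following.
\begin{enumerate}
\item[(1)] If $x\in N\cap E$ and $G([0,t))x\subset N$, then $G([0,t))x\subset E$.
\item[(2)] If $x\in N\sm E$ and $t_{N\sm E}(x)<T_x$, then $G(t_{N\sm E}(x))x\in E$.
\end{enumerate}
\end{definition}

We use these two conditions in the following form.
\begin{enumerate}
\item[(W1)] A segment that lies in $N$ and meets $E$ ends in $E$.
\item[(W2)] If $x\in W$ and $G([0,t])x$ misses $E$, then $t<t_{N\sm E}(x)$. In particular the segment lies in $N\sm E$.
\end{enumerate}
Indeed, (W1) follows from (1) because $E$ is closed. In (W2) we have $x\in N\sm E$, and $t_{N\sm E}(x)\le t$ would put a point of the segment in $E$ by (2).

Let $L\subset N\sm E$. An \emph{$L$-segment} is a segment that lies in $N$ and ends in $L$. Denote by $Z$ the union of all $L$-segments, and by $Z_T$ the union of those of length at most $T$. Every final part of an $L$-segment is an $L$-segment, so $Z$ and $Z_T$ are also the sets of starting points of these segments.

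\begin{lemma}\label{l:Z}
Let $G$ be asymptotically compact and stable at infinity in $H$, and let $L\subset N\sm E$ be bounded and closed. Then $Z$ is a bounded subset of $N\sm E$, and $Z_T$ is closed for every $T>0$.
\end{lemma}

\begin{proof}
An $L$-segment $G([0,t])x$ misses $E$ by (W1). Hence $Z\subset N\sm E$, and $t<t_{N\sm E}(x)\le t_H(x)$ by (W2). Stability at infinity, with $B_0=L$, now shows that $Z$ is bounded. So $G$ does not explode in $\ol Z\subset H$.

Suppose that $x_n\to x$, where $x_n$ starts an $L$-segment of length $t_n\le T$. We may assume $t_n\to t$. By Lemma \ref{l:limit}, the segment $G([0,t])x$ lies in $\ol Z\subset N$ and ends in the closed set $L$. Thus $x\in Z_T$.
\end{proof}

\subsection{A continuous stopping time}

\begin{lemma}\label{l:stop}
Let $A\subset X$ and let $\varphi:X\to[0,T]$ be continuous. Suppose that for each $x\in A$, either $T_x=\infty$ or $\varphi$ has a zero on the orbit of $x$. Then for each $x\in A$, equation \eqref{e:tau} has a unique solution $\tau(x)<T_x$, and $\tau:A\to[0,T]$ is continuous.
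\end{lemma}

\begin{proof}
The function
$$g(t,x)=t-\min_{0\le\sigma\le1}\varphi(G(\sigma t)x)$$
is continuous on $\cD_G$ and strictly increasing in $t$, and $g(0,x)\le0$. For $x\in A$ it is positive at some $t<T_x$: take $t>T$ if $T_x=\infty$, and otherwise take a time after the orbit has met a zero of $\varphi$. So $g(\cdot,x)$ has exactly one zero $\tau(x)$, and $\tau(x)\le T$. For $a\ge0$,
\begin{align*}
\tau(x)>a&\iff (a,x)\in\cD_G\ \text{ and }\ g(a,x)<0,\\
\tau(x)<a&\iff (t,x)\in\cD_G\ \text{ and }\ g(t,x)>0\ \text{ for some }t<a.
\end{align*}
Since $\cD_G$ is open, both conditions are open in $x$. Hence $\tau$ is continuous.
\end{proof}

\section{Linking Theorems of Local Semiflows}

We now prove the results stated in the Introduction. As before, $(N,E)$ is a \Waz\ pair, and $Z$ is the union of all $L$-segments.

\subsection{Linking theorems}

\begin{theorem}\label{t:gen}
Let $G$ be asymptotically compact and stable at infinity in $H$, and let $L\subset N\sm E$ be bounded and closed. Suppose that the following holds.
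\begin{enumerate}
\item[{\rm(LH)}] For every bounded $B\subset H$ there are sets $S\subset Q\subset W$, with $S\subset E\cup(H\sm B)$, such that $L$ links $Q$ with respect to the family \eqref{e:Gamma}.
\end{enumerate}
Then $\ol Z$, and hence $H$, contains a nonempty compact invariant set.
\end{theorem}

\begin{remark}
This is \cite[Theorem 4.4]{LSS}, with the added information that the invariant set lies in $\ol Z$. It contains Theorem \ref{t:link}, where one pair $(Q,S)$ serves for all $B$.

It also contains \cite[Theorem 4.2]{LSS}. That is the variant of Theorem \ref{t:link} in which $H$ is strongly admissible, $L$ may be unbounded, and stability at infinity is not assumed. To obtain it, replace $d$ by $\min(d,1)$. Then every set is bounded, $G$ is asymptotically compact in $H$, and stability at infinity holds with $B_1=X$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:gen}]
By Lemma \ref{l:Z} there is a bounded open set $U\supset Z$. Put
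$$B=H\cap\ol U,\qquad F=E\cup(X\sm U),$$
and take $Q$ and $S$ from (LH) for this $B$. Then $S\subset F$.

Fix $T>0$. By Lemma \ref{l:Z}, $Z_T$ and $F$ are disjoint closed sets. So there is a continuous function $\varphi:X\to[0,T]$ with
$$\varphi=T\ \text{ on }Z_T,\qquad\varphi=0\ \text{ on }F.$$
If the orbit of a point $x\in W$ misses $F$, then it lies in $B$ by (W2), and so $T_x=\infty$. Lemma \ref{l:stop} therefore gives a continuous $\tau:W\to[0,T]$ satisfying \eqref{e:tau}. Define
$$h(x)=G(\tau(x))x,\qquad x\in W.$$

If $x\in S$, then $\tau(x)\le\varphi(x)=0$, so $h(x)=x$. If $\tau(x)>0$, then $\varphi>0$ on $G([0,\tau(x)])x$ by \eqref{e:tau}. This segment then misses $E$, and so it lies in $N$ by (W2). Hence $h(W)\subset W$ and $h|_Q\in\Gamma$.

By linking, there is $x\in Q$ with $h(x)\in L$. The segment $G([0,\tau(x)])x$ lies in $N$: we have just seen this if $\tau(x)>0$, and otherwise it is a point of $L$. It is thus an $L$-segment of length at most $T$, and so it lies in $Z_T$. There $\varphi=T$, and \eqref{e:tau} gives $\tau(x)=T$.

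We have shown that $Z$ contains a segment of length $T$ for every $T>0$. Since $\ol Z$ is a closed bounded subset of $H$, it is strongly admissible, and Lemma \ref{l:long} completes the proof.
\end{proof}

\subsection{The mountain pass theorem}

As in \cite{LSS}, the attractor is added to the exit set.

\begin{proof}[Proof of Theorem \ref{t:mp}]
Let $E'=E\cup\cA$. We first check that $(N,E')$ is a \Waz\ pair. Condition (1) holds because $\cA$ is invariant. For (2), let $x\in N\sm E'$ and $t=t_{N\sm E'}(x)<T_x$. If $G(t)x\notin E'$, then some segment from $x$ of length greater than $t$ misses the closed set $E'$. By (W2) for $(N,E)$ it lies in $N$, contrary to the definition of $t$. Moreover $N\cup E'=W$, and asymptotic compactness and stability at infinity pass from $H$ to its subset $\ol{N\sm E'}$.

As $\cA$ is compact, we can choose $0<\varepsilon<\operatorname{dist}(\cA,E)$. Put
$$L=\{x\in N:\ d(x,\cA)=\varepsilon\},\qquad S=Q\cap E'.$$
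Then $L$ is a bounded closed subset of $N\sm E'$. For $h\in\Gamma$, the function $d(h(\cdot),\cA)$ is zero on $Q\cap\cA$ and exceeds $\varepsilon$ on $Q\cap E$. Since $Q$ is connected, it equals $\varepsilon$ at some $x\in Q$. Then $h(x)\in W\sm E\subset N$, so $h(x)\in L$. Thus $L$ links $Q$, and Theorem \ref{t:gen} for the pair $(N,E')$ gives a nonempty compact invariant set in $\ol Z\subset H$.

It remains to see that $\ol Z\cap\cA=\emptyset$. Choose a neighborhood $V$ of $\cA$ and $T>0$ such that $d(G(t)x,\cA)<\varepsilon$ for $x\in V$ and $t\ge T$. Then $Z\cap V\subset Z_T$. By Lemma \ref{l:Z}, $Z_T$ is closed and misses $\cA$. So $V\sm Z_T$ is a neighborhood of $\cA$ that misses $Z$.
\end{proof}

\end{document}
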